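\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\title{Dissipative Nonlinear Quantum Optical Springs: Exact Solution and Nonclassical Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A quantum optical spring is an oscillator whose frequency is set by the photon number of a second mode. Faghihi and Tavassoly solved its lossless dynamics for a general nonlinearity function. In the present paper we solve for the oscillator state when photon loss, mechanical damping and thermal noise are all present. For the spring of Rai and Agarwal, i.e., for quadratic optomechanics, the squeezing parameters are obtained as explicit hypergeometric series at any coupling and photon number. The energy and the least variance left behind by bright light are then expressed through Gamma functions. We prove that this variance diverges with the intensity, whereas a classical field would make it vanish. For a general nonlinearity and no mechanical damping, the {\it total variation} of the logarithm of the frequency gives the exact temperature threshold of nonclassicality, and its {\it quadratic variation} controls the heating by slow photon loss. The damping of the revivals is also derived.
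\end{abstract}

\section{Introduction}

The constant of an ordinary spring is a number, even when its motion is quantized. Rai and Agarwal \cite{Rai} made it an operator by multiplying it by $1+\mu a^\dagger a$, and found squeezing, collapse and revival. Faghihi and Tavassoly \cite{FT} connected this idea with nonlinear coherent states \cite{Manko,Matos}. They attached a spring to each nonlinearity function $f(n)$, and calculated its survival probability and squeezing parameters.

Both solutions rest on the conservation of the photon number. The same is true of the later analytical studies of the isolated system \cite{Shi,Machado,Bruschi}. In a real cavity the photons escape, and each escape changes the spring constant at a random instant. Shi and Bhattacharya \cite{Shi} wrote down the master equation for this situation. They integrated it numerically with about one photon, and left the dissipative problem at high photon number for later work. Exact results with a leaking cavity are known for a single photon \cite{Liao}. For the different model whose coupling is {\it linear} in the displacement, the master equation has been solved in \cite{TBB,Qvarfort}. There is also a general recursive scheme for master equations without gain \cite{Torres}.

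Our goal is to solve the dissipative spring for every $f$ and every photon number, with no rotating-wave approximation, linearization or expansion in the loss rate. We start from two standard ideas, quantum jumps \cite{Carmichael} and moment equations for randomly modulated oscillators \cite{Kampen}. The formulas of \cite{FT} are recovered as the lossless, zero-temperature case. To our knowledge the following results are new.

(i) For the spring of Rai and Agarwal, the hierarchy of second moments reduces to a scalar two-term recurrence. This gives the closed forms (\ref{series}) and (\ref{hyper}).

(ii) The energy and the squeezing that remain after the light has gone are found exactly. For bright light they obey the laws (\ref{Ilaw}) and (\ref{Vlaw}), and no squeezing survives at any loss rate.

(iii) For every $f$, without mechanical damping, we obtain a necessary and sufficient condition (\ref{threshold}) for nonclassicality. It shows that photon loss can {\it create} nonclassicality.

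(iv) For every $f$, the heating by photon loss obeys the bounds (\ref{bounds}), which become an equality for slow loss. For the $q$-deformed spring they fix the exponential growth rate at every loss rate.

In section 2 the dissipative spring is introduced and its state is found. Section 3 treats the survival probability and the heating. Squeezing is studied in section 4 and nonclassical depth in section 5. In section 6 the results are applied to three springs, and section 7 concludes.

\section{Introducing the dissipative nonlinear quantum optical spring}

Following \cite{FT}, a nonlinearity function defines the frequency
\begin{equation}
\Omega(n)=(n+1)f^2(n+1)-nf^2(n),
\end{equation}
which we assume finite and nonzero. We measure frequencies in units of that of the empty cavity, and so put $\Omega_n=|\Omega(n)/\Omega(0)|$ and $\Omega_0=1$. With $[x,p]=i$, $b=(x+ip)/\sqrt2$ and $\hat n=a^\dagger a$, the Hamiltonian is
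\begin{equation}
H=\tfrac12p^2+\tfrac12\Omega_{\hat n}^2x^2 .
\end{equation}
An added function of $\hat n$ would not affect the oscillator. The master equation is that of \cite{Shi}, with a general spring constant:
\begin{equation}\label{master}
\dot\rho=-i[H,\rho]+\kappa\mathcal D[a]\rho+\gamma(\bar n_b+1)\mathcal D[b]\rho+\gamma\bar n_b\mathcal D[b^\dagger]\rho ,
\end{equation}
where $\mathcal D[o]\rho=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$. We take $\kappa>0$ unless stated otherwise.

Initially the light has an arbitrary state with photon distribution $Q_n$. For coherent light $Q_n=e^{-N}N^n/n!$. The oscillator is uncorrelated with the light and is thermal, with mean occupation $\bar n$. We write
\[
v=\bar n+\tfrac12,\qquad \sigma=\bar n_b+\tfrac12 .
\]
The setting of \cite{FT} is $\kappa=\gamma=\bar n=0$.

The reduced state of the oscillator is the sum of the blocks $\rho_n=\langle n|\rho|n\rangle$. By (\ref{master}) these obey the closed system
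\begin{equation}\label{blocks}
\dot\rho_n=(\mathcal L_n-n\kappa)\rho_n+(n+1)\kappa\rho_{n+1},
\end{equation}
where $\mathcal L_n$ generates the damped motion at frequency $\Omega_n$. This motion preserves centered Gaussian states. Their covariance matrix $V$, which is $\frac12\one$ in the vacuum, satisfies
\begin{equation}\label{lyap}
\dot V=A_nV+VA_n^T-\gamma(V-\sigma\one),\qquad
A_n=\begin{pmatrix}0&1\\-\Omega_n^2&0\end{pmatrix}.
\end{equation}

For an initial number state $|n\rangle$, the system (\ref{blocks}) is finite and triangular. Repeated variation of constants expresses its solution as a sum over {\it loss histories}, in which $j\le n$ photons leave at times $0\le t_1\le\dots\le t_j\le t$. By linearity and trace-norm continuity, the same holds for any initial light, with the probability weight
\begin{equation}\label{weight}
Q_n\frac{n!}{(n-j)!}\,\kappa^je^{-\kappa[t_1+\dots+t_j+(n-j)t]}\,dt_1\cdots dt_j .
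\end{equation}
Let $\E$ denote the average with this weight. Along a history, let $n(t)$ be the photon number, and let $M(t,t')$ solve $\partial_tM=A_{n(t)}M$ with $M(t',t')=\one$. Integration of (\ref{lyap}) gives
\begin{equation}\label{V}
V=ve^{-\gamma t}M(t,0)M(t,0)^T+\gamma\sigma\int_0^te^{-\gamma(t-t')}M(t,t')M(t,t')^Tdt' .
\end{equation}
Hence {\it the exact state of the oscillator is}
\begin{equation}\label{state}
\rho_{\rm osc}(t)=\E\,\rho_G(V),
\end{equation}
where $\rho_G(V)$ is the centered Gaussian state with covariance $V$.

The matrix $M$ is explicit. Define
\[
Z_k=\begin{pmatrix}\Omega_k^{1/2}&0\\0&\Omega_k^{-1/2}\end{pmatrix},\qquad
R(\phi)=\begin{pmatrix}\cos\phi&\sin\phi\\-\sin\phi&\cos\phi\end{pmatrix},
\]
so that $e^{A_kt}=Z_k^{-1}R(\Omega_kt)Z_k$. For a history that starts with $n$ photons, put
\[
\delta_k=\ln\frac{\Omega_k}{\Omega_{k-1}}\quad(1\le k\le n),\qquad \delta_{n+1}=-\ln\Omega_n,
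\]
and $D_k={\rm diag}(e^{-\delta_k/2},e^{\delta_k/2})$. Then $D_k=Z_{k-1}Z_k^{-1}$ for $k\le n$ and $D_{n+1}=Z_n$. Therefore
\begin{equation}\label{factor}
M(t,0)=R(\phi_0)D_1R(\phi_1)D_2\cdots D_nR(\phi_n)D_{n+1}.
\end{equation}
Here $\phi_k$ is $\Omega_k$ times the time spent with $k$ photons, and is zero for levels not yet reached. In particular,
\begin{equation}\label{ell}
\|M\|^2\le e^{\ell_n},\qquad
\ell_n=|\ln\Omega_n|+\sum_{k=1}^n\left|\ln\frac{\Omega_k}{\Omega_{k-1}}\right| .
\end{equation}
The sequence $\ell_n$ is nondecreasing by the triangle inequality. If $\Omega_n$ increases with $n$, then $e^{\ell_n}=\Omega_n^2$.

\section{Quantum dynamics of the dissipative spring}

Two centered Gaussian states have the overlap $\det(V_1+V_2)^{-1/2}$. So the probability of finding the oscillator in its ground state is
\begin{equation}
P_0(t)=\E\det\left(V+\tfrac12\one\right)^{-1/2}.
\end{equation}
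For $\kappa=\gamma=\bar n=0$ this becomes
\[
P_0(t)=\sum_nQ_n\left[1+\tfrac14(\Omega_n-\Omega_n^{-1})^2\sin^2\Omega_nt\right]^{-1/2},
\]
which is the result of \cite{FT} in another form.

Now we ask how much energy remains after the light has gone. Take $\gamma=0$ and $n$ initial photons, and let $I_n$ be the final value of $\langle b^\dagger b\rangle+\frac12$. The times spent at the levels $k=1,\dots,n$ are independent and exponential, with rates $k\kappa$. Thus
\begin{equation}
|\E e^{2i\phi_k}|=\epsilon_k,\qquad \epsilon_k=\frac{k\kappa}{\sqrt{k^2\kappa^2+4\Omega_k^2}} .
\end{equation}
We average $M^TM$ one factor at a time. Put $W_0=\one$ and
\[
W_k=\E\,R(\phi_k)^TD_kW_{k-1}D_kR(\phi_k)\quad(k\le n),\qquad W_{n+1}=D_{n+1}W_nD_{n+1}.
\]
Each of these positive matrices can be written as
\[
W_k=\begin{pmatrix}h_k+\xi_k&\zeta_k\\ \zeta_k&h_k-\xi_k\end{pmatrix},
\]
and $I_n=vh_{n+1}$. Rotations preserve the trace, so
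\[
h_k=h_{k-1}\cosh\delta_k-\xi_{k-1}\sinh\delta_k .
\]
Any positive matrix of this form has $|\xi+i\zeta|\le h$, and the average over $\phi_k$ multiplies $|\xi+i\zeta|$ by $\epsilon_k$. Hence $|\xi_k|\le\epsilon_kh_k$ for $0\le k\le n$. Multiplying the resulting bounds on $h_k/h_{k-1}$, we obtain {\it for every $f$, $n$ and $\kappa$}
\begin{equation}\label{bounds}
\prod_{k=1}^n(1-\epsilon_k)\le
\frac{I_n}{I_n^{\rm ad}\prod_{k=1}^n\cosh\delta_k}
\le\prod_{k=1}^n(1+\epsilon_k),
\end{equation}
where $I_n^{\rm ad}=v\cosh(\ln\Omega_n)$.

The quantity $I_n^{\rm ad}$ is the initial energy divided by the initial frequency. It would be the final value if the frequency were lowered smoothly and slowly. But (\ref{bounds}) gives
\begin{equation}\label{slow}
\lim_{\kappa\to0}\frac{I_n}{I_n^{\rm ad}}=\prod_{k=1}^n\cosh\left(\ln\frac{\Omega_k}{\Omega_{k-1}}\right).
\end{equation}
A product of this kind is familiar from one-dimensional scattering with random phases \cite{Anderson}. Here it means that {\it slow photon loss is not adiabatic, and the excess factor is bounded in $n$ if and only if $\sum_k\ln^2(\Omega_k/\Omega_{k-1})<\infty$}.

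\section{Quadrature squeezing of the states of the dissipative spring}

All means vanish, so the squeezing parameters of \cite{FT} are $S_x=\langle x^2\rangle/v$ and $S_p=\langle p^2\rangle/v$. A tilde will denote the Laplace transform in time, with ${\rm Re}\,s>0$. We set
\[
s_k=s+\gamma+k\kappa .
\]

Consider first a general $f$ and $n$ initial photons. Let ${\bf u}_m$ be the column of traces of $\rho_m$ with $x^2$, $xp+px$ and $p^2$. From (\ref{blocks}) and (\ref{lyap}),
\begin{equation}
(s_m-B_m)\tilde{\bf u}_m=(m+1)\kappa\tilde{\bf u}_{m+1}+\beta_m{\bf e},
\end{equation}
where ${\bf e}=(1,0,1)^T$ and
\[
B_m=\begin{pmatrix}0&1&0\\-2\Omega_m^2&0&2\\0&-\Omega_m^2&0\end{pmatrix},\qquad
\beta_m=v\delta_{mn}+\frac{\gamma\sigma\,\kappa^{n-m}\,n!/m!}{\prod_{j=m}^n(s+j\kappa)} .
\]
The second term of $\beta_m$ is $\gamma\sigma$ times the transform of ${\rm Tr}\rho_m$. Since $B_m^3=-4\Omega_m^2B_m$, the resolvent is
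\[
G_m=(s_m-B_m)^{-1}=\frac1{s_m}+\frac{s_mB_m+B_m^2}{s_m(s_m^2+4\Omega_m^2)} .
\]
Solving downward from $m=n$, as in the scheme of \cite{Torres}, gives the three second moments:
\begin{equation}\label{general}
\sum_m\tilde{\bf u}_m=\sum_{0\le l\le m\le n}\kappa^{m-l}\frac{m!}{l!}\,\beta_m\,G_lG_{l+1}\cdots G_m\,{\bf e}.
\end{equation}
This is a rational function of $s$. Each frequency $2\Omega_m$ of the lossless spring is unshifted and acquires the decay rate $\gamma+m\kappa$.

The matrices in (\ref{general}) do not commute, so the formula says little about large $n$. For the spring of Rai and Agarwal,
\[
\Omega_n^2=1+\mu n,\qquad \mu>0,
\]
the matrices can be eliminated altogether. Instead of projecting on number states, we weight with normally ordered powers:
\[
X_k=\langle a^{\dagger k}a^kx^2\rangle,\qquad
C_k=\langle a^{\dagger k}a^k(xp+px)\rangle,\qquad
Y_k=\langle a^{\dagger k}a^kp^2\rangle .
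\]
The operator $a^{\dagger k}a^k$ commutes with $H$, decays at the rate $k\kappa$, and obeys
\[
(1+\mu\hat n)\,a^{\dagger k}a^k=\Omega_k^2\,a^{\dagger k}a^k+\mu\,a^{\dagger k+1}a^{k+1}.
\]
Let $g_k$ be its initial expectation value, and put
\[
r_k=g_k\left(v+\frac{\gamma\sigma}{s+k\kappa}\right).
\]
Then (\ref{master}) gives
\begin{align}
s_k\tilde X_k-r_k&=\tilde C_k,\nonumber\\
s_k\tilde C_k&=2\tilde Y_k-2\Omega_k^2\tilde X_k-2\mu\tilde X_{k+1},\label{hier}\\
s_k\tilde Y_k-r_k&=-\Omega_k^2\tilde C_k-\mu\tilde C_{k+1}.\nonumber
\end{align}
Multiply the second equation by $s_k$. Substitute the third, and then the first at both $k$ and $k+1$. What remains is a {\it scalar two-term recurrence}:
\begin{equation}\label{rec}
s_k(s_k^2+4\Omega_k^2)\tilde X_k+2\mu(s_k+s_{k+1})\tilde X_{k+1}
=(s_k^2+4+2\mu k)r_k+2\mu r_{k+1}.
\end{equation}
For $n$ initial photons $X_k=0$ when $k>n$. So the recurrence terminates, and
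\begin{equation}\label{series}
v\tilde S_x(s)=\sum_{k\ge0}(-2\mu)^k
\frac{\prod_{j=0}^{k-1}(s_j+s_{j+1})}{\prod_{j=0}^{k}s_j(s_j^2+4+4\mu j)}
\left[(s_k^2+4+2\mu k)r_k+2\mu r_{k+1}\right].
\end{equation}

This formula is linear in the $g_k$. {\it It holds for any initial light with $g_k\le C^kk!$ for some $C$}, which includes coherent and thermal light. Indeed, by (\ref{V}) and (\ref{ell}) the variances for $n$ photons never exceed $\max(v,\sigma)(1+\mu n)$. The average over $Q_n$ therefore commutes with the Laplace transform. It also commutes with the sum over $k$, because successive quotients of products in (\ref{series}) have ratio $O(k^{-2})$, which makes the double sum absolutely convergent.

The other second moments follow algebraically. The recurrence (\ref{rec}) at $k=0$ gives $\tilde X_1$, and then
\begin{equation}
\tilde C_0=s_0\tilde X_0-r_0,\qquad v\tilde S_p=\tfrac12s_0\tilde C_0+\tilde X_0+\mu\tilde X_1 .
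\end{equation}

For coherent light $g_k=N^k$. Take $\gamma=0$ and introduce
\[
w=\frac s\kappa,\qquad y=\frac2\kappa,\qquad c=\frac{4\mu}{\kappa^2},\qquad z=cN,\qquad \theta=z\frac d{dz}.
\]
Define $\nu_\pm(w)$ by $\nu_++\nu_-=c+2w$ and $\nu_+\nu_-=w^2+y^2$. Then
\[
s_j^2+4+4\mu j=\kappa^2(j+\nu_+)(j+\nu_-),\qquad s_j+s_{j+1}=2\kappa(j+w+\tfrac12),
\]
and (\ref{series}) becomes
\begin{equation}\label{hyper}
\tilde S_x(s)=\frac{\left[(\theta+w)^2+\frac c2\theta+y^2+\frac z2\right]F_w(z)}{\kappa\,w\,(w^2+y^2)},
\end{equation}
with
\[
F_w(z)={}_2F_3\left(1,w+\tfrac12;\,w+1,1+\nu_+(w),1+\nu_-(w);\,-z\right).
\]
Thus {\it a single hypergeometric function describes the squeezing at every coupling, loss rate and intensity}.

\section{Nonclassical depth of the states}

A state can be nonclassical although none of its quadratures is squeezed. A complete test is given by Lee's depth $\tau$ \cite{Lee}. It is the least variance per quadrature of a Gaussian smoothing that turns the Glauber--Sudarshan function into a probability measure. The state is nonclassical exactly when $\tau>0$. In this section we assume $Q_n>0$ for all $n$, as for coherent light.

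By (\ref{state}), smoothing with variance $\tau'$ gives the characteristic function
\[
\E\exp\left[-\tfrac12{\bf k}^T\left(V+(\tau'-\tfrac12)\one\right){\bf k}\right].
\]
Let $V_{\min}$ be the smaller eigenvalue of $V$. If $V_{\min}+\tau'\ge\frac12$ for all histories, this is the characteristic function of a mixture of Gaussian measures. Suppose instead that the inequality fails for one history. By continuity in the loss times, the quadratic form is then negative in a fixed direction on a set of histories of positive weight. The function is unbounded in that direction, so it cannot come from a probability measure. This argument has been used for mixtures of squeezed states in \cite{Malbouisson,Kiesel}. It gives
\begin{equation}\label{depth}
\tau(t)=\max\left\{0,\ \tfrac12-\inf V_{\min}\right\},
\end{equation}
where the infimum runs over all histories, including those with simultaneous losses.

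For $\gamma=0$ the infimum can be evaluated at late times. Since $\det M=1$, we have $V_{\min}=v/\|M\|^2\ge ve^{-\ell_n}$. To attain this bound, start with a unit vector along the stretched axis of $D_{n+1}$ in (\ref{factor}). Choose each $\phi_k$, $k=n,\dots,1$, to be $0$ or $\pi/2$, so that the vector arrives along the stretched axis of $D_k$. Its final length is $e^{\ell_n/2}$. This is the mechanism of squeezing by repeated frequency jumps \cite{Janszky}, with the jumps supplied by the escaping photons.

Such a history is complete within the time $\frac\pi2\sum_{k=1}^n\Omega_k^{-1}$. Afterwards the state only rotates. With $\ell=\sup_n\ell_n\in[0,\infty]$, we conclude that
\begin{equation}
\sup_t\tau(t)=\lim_{t\to\infty}\tau(t)=\max\left\{0,\ \tfrac12-ve^{-\ell}\right\}.
\end{equation}
In other words, {\it for $\gamma=0$ and any loss rate, the spring becomes nonclassical if and only if}
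\begin{equation}\label{threshold}
2\bar n+1<e^{\ell},
\end{equation}
{\it and it is then nonclassical at all sufficiently late times}.

Without loss, $M=Z_n^{-1}R(\Omega_nt)Z_n$, and the same reasoning shows that nonclassicality occurs at some time exactly when $2\bar n+1<\exp(2\sup_n|\ln\Omega_n|)$. For monotone $\Omega_n$ the two thresholds agree. Otherwise the lossy threshold can be higher. For example, let $\Omega_n$ alternate between $1$ and $1.01$. The lossless spring is classical at all times when $\bar n\ge0.02$, while the lossy spring has $\ell=\infty$ and becomes nonclassical at every temperature.

For unbounded $\Omega_n$ we can also allow mechanical damping. Fix $t>0$. Keep $n$ photons until the last instant $t'\le t$ with $\cos\Omega_nt'=0$, and then lose them all. By (\ref{V}), the $x$-variance at $t'$ is
\[
\frac{ve^{-\gamma t'}}{\Omega_n^2}+\gamma\sigma\int_0^{t'}e^{-\gamma t''}\left(\cos^2\Omega_nt''+\frac{\sin^2\Omega_nt''}{\Omega_n^2}\right)dt''.
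\]
As $\Omega_n\to\infty$, this tends to $\frac\sigma2(1-e^{-\gamma t})$. In the remaining time $V_{\min}$ grows by at most $\gamma\sigma\pi/\Omega_n$. Hence, {\it for unbounded $\Omega_n$ and any initial temperature,}
\begin{equation}\label{unbounded}
\tau(t)\ge\tfrac12\left[1-\sigma(1-e^{-\gamma t})\right]\qquad(t>0).
\end{equation}
For $\gamma=0$ the depth equals $\frac12$, the largest value allowed by (\ref{depth}). Note that the depth is sensitive to rare histories, so a large depth need not be easy to measure.

\section{Physical applications of the solution}

We now consider the spring of \cite{Rai} and the two examples of \cite{FT}. Throughout this section the light is coherent and $\gamma=0$.

\begin{itemize}
\item {\it Spring of Rai and Agarwal: the state left by the light}

For $n$ initial photons, the only poles of (\ref{series}) on the imaginary axis are the simple poles $s=0,\pm2i$. All others lie to the left. So at late times
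\[
\langle x^2\rangle=I+{\rm Re}(Be^{-2it})+o(1),
\]
where $I$ and $Be^{-2it}$ are the late-time forms of $\langle b^\dagger b\rangle+\frac12$ and $\langle b^2\rangle$. The least variance over all quadratures tends to $I-|B|$. The uniform bound $v(1+\mu n)$ and absolute convergence allow us to average this expansion and its residues over $Q_n$. The residues of (\ref{hyper}) at $w=0$ and $w=iy$ then give, {\it for every $N$},
\begin{align}
I&=\frac v{y^2}\left[\theta^2+\tfrac c2\theta+y^2+\tfrac z2\right]
{}_1F_2\left(\tfrac12;1+\nu_+,1+\nu_-;-z\right),\label{I}\\
|B|&=\frac v{y^2}\left|\left[\theta^2+(\tfrac c2+2iy)\theta+\tfrac z2\right]
{}_1F_2\left(\tfrac12+iy;1+iy,1+c+2iy;-z\right)\right|.\label{B}
\end{align}
From here on $\nu_\pm=\nu_\pm(0)=\frac c2\pm\sqrt{c^2/4-y^2}$.

For bright light we use the following expansion as $z\to+\infty$ \cite[\S16.11]{DLMF}:
\[
\frac{{}_1F_2(\alpha;\beta_1,\beta_2;-z)}{\Gamma(\beta_1)\Gamma(\beta_2)}
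=\frac{z^{-\alpha}[1+O(z^{-1})]}{\Gamma(\beta_1-\alpha)\Gamma(\beta_2-\alpha)}
+\frac{z^\chi[\cos(2\sqrt z+\pi\chi)+O(z^{-1/2})]}{\sqrt\pi\,\Gamma(\alpha)},
\]
where $\chi=\frac12(\alpha-\beta_1-\beta_2+\frac12)$. It may be differentiated, because the derivative of ${}_1F_2$ is a multiple of the same function with all parameters raised by one.

In both (\ref{I}) and (\ref{B}), ${\rm Re}\,\alpha=\frac12$ and ${\rm Re}\,\chi=-\frac12(1+c)$. To leading order, the differential operator multiplies the algebraic term by $z/2$ and the oscillating term by $-z+z/2$. Since $\sqrt z=y\sqrt{\mu N}$, we obtain
\begin{align}
I=\frac v2\sqrt{\mu N}\Big[K&-\frac{\Gamma(1+\nu_+)\Gamma(1+\nu_-)}{\pi y}\,z^{-c/2}\sin\left(2\sqrt z-\frac{\pi c}2\right)\nonumber\\
&+O\left(z^{-1}+z^{-(1+c)/2}\right)\Big],\label{Ilaw}\\
|B|=\frac v2\sqrt{\mu N}\Big[K'&+O\left(z^{-1}+z^{-c/2}\right)\Big],
\end{align}
where
\begin{equation}\label{K}
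K=\frac{\Gamma(1+\nu_+)\Gamma(1+\nu_-)}{y\,\Gamma(\frac12+\nu_+)\Gamma(\frac12+\nu_-)},\qquad
K'=\frac{|\Gamma(1+iy)\Gamma(1+c+2iy)|}{\sqrt\pi\,y\,|\Gamma(\frac12+c+iy)|}.
\end{equation}

The constant $K$ is the limiting ratio of the true energy to the adiabatic one. As $\mu\to0$ it tends to $\coth(2\pi/\kappa)$, a Planck factor of the kind met in particle creation by classical backgrounds \cite{Birrell}. As $\kappa\to0$ it tends to $\sqrt\mu\,\Gamma(1+1/\mu)/\Gamma(\frac12+1/\mu)$, which is the product (\ref{slow}) taken to infinity. So (\ref{K}) joins classical parametric excitation to heating by photon discreteness.

Next we show that $K>K'$. Recall Malmst\'en's formula \cite[\S5.9]{DLMF}, valid for ${\rm Re}\,\alpha>0$:
\[
\ln\Gamma(\alpha)=\int_0^\infty\left[(\alpha-1)e^{-t}-\frac{e^{-t}-e^{-\alpha t}}{1-e^{-t}}\right]\frac{dt}t .
\]
Write $\sqrt\pi=\Gamma(\frac12)$. Then $K/K'$ has four Gamma functions above and four below, and the real parts of their arguments have the same sum $3+2c$. Only the terms $e^{-\alpha t}$ survive, and collecting them gives
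\begin{equation}\label{malm}
\ln\frac K{K'}=\int_0^\infty
\frac{(e^{-t/2}-e^{-t})U(t)+e^{-t}(1-\cos yt)\left[1+e^{-ct}(1+2\cos yt)\right]}{t(1-e^{-t})}\,dt,
\end{equation}
where
\begin{align*}
U(t)&=1+e^{-ct}\cos yt-e^{-\nu_+t}-e^{-\nu_-t}\\
&=4e^{-ct/2}\sinh\frac{\nu_+t}2\sinh\frac{\nu_-t}2-2e^{-ct}\sin^2\frac{yt}2 .
\end{align*}
The second term in the numerator of (\ref{malm}) is positive almost everywhere, so it suffices to check $U\ge0$.

If $\nu_\pm$ are real, the product of the hyperbolic sines is at least $y^2t^2/4$, and $U\ge0$ follows. Otherwise $\nu_\pm=\frac c2\pm i\beta$ with $0\le y-\beta\le\frac c2$. The product then equals $\sinh^2\frac{ct}4+\sin^2\frac{\beta t}2$, while
\[
\sin^2\frac{yt}2\le\left(\left|\sin\frac{\beta t}2\right|+\frac{ct}4\right)^2
\le2\left(\sin^2\frac{\beta t}2+\sinh^2\frac{ct}4\right).
\]
Again $U\ge0$. Consequently, {\it for all $\mu,\kappa>0$ the least final variance diverges as $N\to\infty$:}
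\begin{equation}\label{Vlaw}
I-|B|\sim\frac v2(K-K')\sqrt{\mu N},\qquad K-K'>0 .
\end{equation}

A classical field behaves in the opposite way. Replace $\hat n$ by the number $Ne^{-\kappa t}$. Then (\ref{hier}) holds with $\Omega_k$ replaced by $1$, so (\ref{I}) and (\ref{Ilaw}) hold with $c=0$ and $z=4\mu N/\kappa^2$. Hence $I\ge\frac v2\sqrt{\mu N}[\tanh(\pi/\kappa)+o(1)]$. The evolution is now unitary and $\det V=v^2$, so the least variance is at most $v^2/I\to0$. The quantum nature of the light therefore turns unlimited squeezing into unlimited excess noise. By (\ref{unbounded}), the state nevertheless keeps the depth $\frac12$.

\item {\it Spring of Rai and Agarwal: collapse and revival}

The revival time is $T=\pi/\Omega'(N)$, where $\Omega(N)=\sqrt{1+\mu N}$ \cite{Machado}. Fix $\mu$ and let $N\to\infty$, with $\kappa$ chosen so that $\kappa NT\to\Lambda<\infty$. Consider
\[
t=\left(k+\frac u{2\pi\sqrt N}\right)T,
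\]
with a fixed integer $k\ge0$ and a fixed real $u$, positive if $k=0$.

For coherent light, (\ref{weight}) says that the number $m$ of surviving photons is Poissonian with mean $Ne^{-\kappa t}$. The loss times $t_1,\dots,t_J$ form an independent Poisson process with intensity $\kappa Ne^{-\kappa t'}$. Thus $J$ has bounded mean, and $\mathcal Z=(m-N)/\sqrt N$ tends to a standard normal variable.

In (\ref{factor}), each of the $J$ factors $D_i$ that has been crossed is $\one+O(N^{-1})$ in probability. The remaining ones combine into $Z_m^{-1}$ and $Z_{m+J}$. Therefore, in probability,
\[
(MM^T)_{11}=\tfrac12(1+\cos\Phi)+o(1),\qquad \Phi=2\int_0^t\Omega_{n(t')}\,dt' .
\]
The left side is at most $\Omega_{m+J}^2/\Omega_m^2\le1+\mu J$, so this relation may be averaged. Taylor expansion about $N$, with $N\Omega''/\Omega'\to-\frac12$, gives modulo $2\pi$
\[
\Phi=\varphi+u\mathcal Z-\frac{\pi k}2\mathcal Z^2+\frac{2\pi}T\sum_it_i+o(1),
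\qquad \varphi=2t\Omega(N)-2\pi kN .
\]
The average over the Poisson process is
\[
\E\,e^{2\pi i\sum_it_i/T}=\exp\left[\kappa N\int_0^te^{-\kappa t'}\left(e^{2\pi it'/T}-1\right)dt'\right]\longrightarrow e^{-k\Lambda}.
\]
The Gaussian average over $\mathcal Z$ then yields
\begin{equation}
S_x(t)=\frac12+\frac{e^{-k\Lambda}}2\,{\rm Re}\left[\frac{e^{i\varphi}}{\sqrt{1+i\pi k}}\exp\left(-\frac{u^2}{2(1+i\pi k)}\right)\right]+o(1).
\end{equation}
At $\Lambda=0$ this has the shape known from the Jaynes--Cummings model \cite{Eberly}, whose revivals are also suppressed by cavity damping \cite{Puri}. Here photon loss leaves the shape unchanged and multiplies the $k$th revival by the probability that no photon has escaped.

\item {\it $q$-deformed spring}

With $q=e^\lambda$ and $\lambda>0$, one has $\Omega_n=\cosh[\lambda(n+\frac12)]/\cosh(\lambda/2)$ \cite{FT}. Then $\sum_k\epsilon_k<\infty$ for every $\kappa$, and $\ln(\Omega_k/\Omega_{k-1})=\lambda+O(e^{-2\lambda k})$. By (\ref{bounds}), $I_n$ lies between two positive constant multiples of $(e^\lambda\cosh\lambda)^n$. The Poisson average, justified by (\ref{ell}), gives
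\begin{equation}
\ln I=N\left(e^\lambda\cosh\lambda-1\right)+O(1)\qquad(N\to\infty).
\end{equation}
The adiabatic value has the exponent $N(e^\lambda-1)$. So photon loss produces an exponentially large excess of energy, {\it with a growth rate that does not depend on $\kappa$}. Since $\Omega_n$ is unbounded, $\tau(t)=\frac12$ for all $t>0$ at every initial temperature.

\item {\it Trapped-ion spring}

Here $f(n)=L_n^1(\eta^2)/[(n+1)L_n^0(\eta^2)]$ \cite{Matos}. Each $\Omega(n)$ is a nonzero rational function of $\eta$, so our assumptions hold for all but countably many $\eta>0$. Fej\'er's formula \cite[Theorem 8.22.1]{Szego} states that
\[
L_n^m(\eta^2)=\frac{e^{\eta^2/2}n^{m/2-1/4}}{\sqrt\pi\,\eta^{m+1/2}}
\left[\cos\left(\vartheta_n-\frac{m\pi}2\right)+O(n^{-1/2})\right],
\]
with $\vartheta_n=2\eta\sqrt n-\pi/4$. Hence
\[
\sqrt n\,f(n)=\frac{\sin\vartheta_n+o(1)}{\eta\,[\cos\vartheta_n+o(1)]}.
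\]
Now $\vartheta_n\to\infty$ while $\vartheta_{n+1}-\vartheta_n\to0$. So there is a subsequence on which both $nf^2(n)$ and $(n+1)f^2(n+1)$ tend to zero. Along it $\Omega_n\to0$, and therefore $\ell=\infty$. By (\ref{threshold}), this spring also becomes nonclassical at every initial temperature, and its depth tends to $\frac12$.
\end{itemize}

\section{Conclusion}

We have extended the solution of the nonlinear quantum optical spring \cite{FT} to photon loss, mechanical damping and finite temperature. For quadratic optomechanics, the second moments of the master equation that was integrated numerically in \cite{Shi} are now given in closed form at any photon number. The solution shows that a classical treatment of the decaying light fails qualitatively at high intensity: it predicts ever stronger squeezing where the true variance diverges. For a general spring without mechanical damping, the increments of $\ln\Omega_n$ decide both the heating and the nonclassicality.

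The cavity has been taken to be undriven, and the hypergeometric form is special to a spring constant linear in the photon number. With mechanical damping, the criterion (\ref{depth}) remains exact, but we have evaluated only the lower bound (\ref{unbounded}). The mechanical dissipator in (\ref{master}) is the usual phenomenological one, whose physical use is limited to weak coupling \cite{Shi}; the results for $\gamma=0$ do not depend on it.

\end{document}
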